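\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand\R{{\mathbb R}}
\newcommand\DD{{\mathcal D}}
\newcommand\PP{{\mathcal P}}
\newcommand\kk{\bar k}
\newcommand\UU{\bar U}
\newcommand\step[1]{\par\smallskip\noindent{\sl #1}}

\begin{document}

\title[Relaxation at every connectivity]{Relaxation at every connectivity for the time elapsed neuron network model with concave firing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time elapsed model for a fully connected neuron network, with no restriction on the connectivity. When the firing rate $k(x,\mu)$ is concave and nondecreasing in the elapsed time $x$, and depends on the activity $\mu$ in such a way that $|\mu\,\partial_\mu k|\le k$, we construct a Lyapunov functional for the nonlinear equation from an optimal transport cost. Under a mild nondegeneracy condition, we deduce that all solutions converge exponentially fast to the unique steady state. This holds for excitatory, inhibitory and mixed interactions, both without delay and when the delay distribution is a mixture of exponentials. For bounded rates and any delay distribution with an exponential moment, the steady state is still locally exponentially stable. Examples show that concavity cannot be dropped and that the linear growth allowed in $\mu$ is optimal.
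\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The time elapsed model \cite{GK,PPS1,PPS2} describes a large homogeneous network through the density $f(t,x)$ of neurons whose last discharge took place $x\ge0$ units of time before $t$. It is the mean field limit of age dependent Hawkes processes \cite{Ch}, and it reads
\begin{equation}\label{eq:f}
\partial_tf+\partial_xf+k(x,\lambda m(t))f=0,\qquad f(t,0)=p(t),\qquad f(0,\cdot)=f_0 .
\end{equation}
Here $k$ is the firing rate and $\lambda>0$ is the connectivity. The discharge flux $p$ and the network activity $m$ are
\begin{equation}\label{eq:pm}
p(t)=\int_0^\infty k(x,\lambda m(t))f(t,x)\,dx,\qquad m(t)=\int_0^\infty p(t-y)\,b(dy),
\end{equation}
where the delay distribution $b$ is a probability measure on $\R_+=[0,\infty)$. The case without delay is $b=\delta_0$.

The data are a bounded probability density $f_0$ with finite first moment, and a bounded nonnegative history $p|_{t<0}$. By a solution we mean that $p,m\ge0$ are locally bounded, that \eqref{eq:pm} holds for a.e.\ $t>0$, and that, with $\kappa(t,x):=k(x,\lambda m(t))$,
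\begin{equation}\label{eq:char}
f(t,x)=\begin{cases}
f_0(x-t)\,e^{-\int_0^t\kappa(s,x-t+s)\,ds},&x\ge t,\\
p(t-x)\,e^{-\int_0^x\kappa(t-x+y,y)\,dy},&x<t.
\end{cases}
\end{equation}
Then $f\in C(\R_+;L^1)$, and each $f(t)$ is again a bounded probability density with finite first moment. A steady state is a probability density $F$ together with a number $M>0$ such that
$$
F'+k(x,\lambda M)F=0,\qquad F(0)=M .
$$

The basic question is whether the network relaxes to a steady state or sustains oscillations. Mischler, Qui\~ninao and Weng \cite{MQW} proved exponential relaxation for a general class of rates when $\lambda$ is very small or very large. In both regimes the equation is a small perturbation of a linear one. Our purpose is to give conditions on the shape of $k$ under which relaxation holds for \emph{every} $\lambda$.

\smallskip
Throughout, $k:\R_+^2\to\R_+$ is continuous and is bounded on $\R_+\times[0,1]$. Our two main assumptions are
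\begin{equation}\label{H1}
k(\cdot,\mu)\ \text{is nondecreasing, concave and not identically zero, for all }\mu>0,
\end{equation}
\begin{equation}\label{H2}
k(x,\cdot)\ \text{is locally Lipschitz on }(0,\infty)\quad\text{and}\quad|\mu\,\partial_\mu k|\le k .
\end{equation}
No sign is imposed on $\partial_\mu k$. We add one of two nondegeneracy conditions. The first one is
\begin{equation}\label{H3}
\begin{aligned}
&k_0:=\inf_{\mu\ge0}k(1,\mu)>0,\quad k_1:=\sup k<\infty,\quad\text{and on each compact}\\
&\text{subset of }(0,\infty)\times\R_+\text{ there is }\theta<1\text{ such that }|\mu\,\partial_\mu k|\le\theta k .
\end{aligned}
\end{equation}
The second one allows $k$ to be unbounded in $\mu$, or to vanish at $\mu=0$:
\begin{equation}\label{H4}
k(\cdot,\mu)\ \text{is not constant, for all }\mu>0 .
\end{equation}
All four conditions are invariant under $\mu\mapsto\lambda\mu$.

The rates in \cite{MQW} are bounded and nondecreasing in both variables, with $k(\infty,0)>0$. \emph{Any such rate which is continuous and concave in each variable separately satisfies \eqref{H1}--\eqref{H3}.} Indeed, $0\le\mu\,\partial_\mu k\le k(x,\mu)-k(x,0)$, and $k(x,0)>0$ for $x>0$. An example for \eqref{H4} is the Hawkes rate $k=a(x)(\nu+\mu)$, where $\nu\ge0$ and $a$ is bounded, concave, nondecreasing and not constant.

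For our global result the delay distribution is a mixture of exponentials:
\begin{equation}\label{mix}
b=\int b_\tau\,\pi(d\tau),\qquad b_\tau(dy):=\tau^{-1}e^{-y/\tau}dy,\qquad b_0:=\delta_0,
\end{equation}
where $\pi$ is a probability measure on $[\tau_-,\tau_+]$, with $0\le\tau_-\le\tau_+<\infty$. This includes the synaptic integration $\tau m'+m=p$, for any $\tau$. By Bernstein's theorem, it also includes every completely monotone density such that
\begin{equation}\label{expmom}
\int_0^\infty e^{\delta y}\,b(dy)<\infty\quad\text{for some }\delta>0 .
\end{equation}

We first record that the evolution problem and the stationary problem are well posed.

\begin{theo}\label{th:WP}
Assume \eqref{H1}--\eqref{H2} and let $\lambda>0$.

(i) Under \eqref{H3}, there is exactly one steady state, and there is a unique global solution for any $b$ and any data.

(ii) Under \eqref{H4}, there is at most one steady state. If $b$ satisfies \eqref{mix} with $\tau_->0$ and the history is not a.e.\ zero, there is a unique global solution.
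\end{theo}

Our main result is the following.

\begin{theo}\label{th:MR}
Assume \eqref{H1}--\eqref{H2}, let $\lambda>0$ be arbitrary, and assume one of the following:

(1) $b=\delta_0$ and $k$ satisfies \eqref{H3};

(2) $b$ satisfies \eqref{mix} and $k$ satisfies \eqref{H3};

(3) $b$ satisfies \eqref{mix} with $\tau_->0$, $k$ satisfies \eqref{H4}, a steady state exists, and the history is not a.e.\ zero.

\noindent Then there is $\alpha>0$, depending only on $k$, $\lambda$ and $b$, such that every solution satisfies
\begin{equation}\label{eq:MR}
\|f(t)-F\|_{L^1}\le A\,e^{-\alpha t},\qquad\forall\,t\ge0,
\end{equation}
with a constant $A$ which may depend on the data.
\end{theo}

For general delay distributions, including discrete delays $b=\delta_d$, we show that no choice of $\lambda$ and $b$ can destabilize the steady state.

\begin{theo}\label{th:AD}
Assume \eqref{H1}--\eqref{H3}, let $\lambda>0$, and let $b$ satisfy \eqref{expmom}.

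(i) For each $\eta>0$ there is $\varepsilon>0$ such that, if
$$\|(1+x)(f_0-F)\|_{L^1}+\sup_{t<0}|p(t)-M|\le\varepsilon,$$
then $\sup_{t\ge0}\|f(t)-F\|_{L^1}\le\eta$ and \eqref{eq:MR} holds.

(ii) If $k(x,\cdot)$ is nondecreasing and concave, and $k(x,\mu)\le R\,k(x,0)$ on $\R_+^2$ for some $R<2$, then \eqref{eq:MR} holds for all data.
\end{theo}

Finally, neither the concavity in \eqref{H1} nor the bound $\mu\,\partial_\mu k\le k$ in \eqref{H2} can be removed. We call a steady state linearly unstable if the linearized equation has an exponentially growing solution.

\begin{prop}\label{pr:sharp}
Let $k=a(x)\varphi(\mu)$, with $0<\varphi\in C^1(\R_+)$, and let $b=b_\tau$.

(i) If \eqref{H1} holds and $\mu_0\varphi'(\mu_0)>\varphi(\mu_0)$ at some point $\mu_0$, then there is a linearly unstable steady state for some $\lambda,\tau>0$.

(ii) The same conclusion holds for a rate of this form which satisfies all of \eqref{H1}--\eqref{H3} except concavity in $x$.
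\end{prop}

Relaxation in the weakly nonlinear regimes has been obtained by entropy methods \cite{PPS1,PPS2}, spectral analysis \cite{MW,MQW}, Doeblin's theorem \cite{CY} and comparison for Volterra equations \cite{CCT1}. The lack of a useful Lyapunov functional for the nonlinear model is pointed out in \cite{CCT1}. The nonperturbative convergence results closest to ours are without delay. Perthame, Rieutord and Salort \cite{PRS} treat inhibitory networks, $\partial_\mu k\le0$, through an $L^1$ contraction which relies on that sign. Step function rates are treated in \cite{PPS2,TCPS} by reduction to a scalar delay equation. In particular, the condition $\mu\varphi'<\varphi$ appears in \cite{TCPS} for $k=\varphi(\mu){\bf 1}_{x>\sigma}$. With a discrete delay, linear stability criteria are given in \cite{CCT2}. To our knowledge, Theorem~\ref{th:MR} is the first global relaxation result valid at all connectivities for a general class of age dependent rates that includes excitatory interactions, and the first such result with delay.

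Two limitations should be stated. Concavity describes a relative refractory period and excludes an absolute one, so step function rates are not covered. Also, for delay distributions outside \eqref{mix}, we prove global convergence only under the condition of Theorem~\ref{th:AD}(ii), and we do not know whether such a condition is needed.

\smallskip
Our approach involves no linearization. With $K(x):=\int_0^xk(y,\lambda M)\,dy$, let $E[f]$ be the cost of the monotone transport from $f$ to $F$ for the cost function $K(x)-K(y)-K'(y)(x-y)$. The heart of the paper is the inequality
\begin{equation}\label{eq:key}
\frac d{dt}E[f(t)]\le-\Big(1-\frac M{m(t)}\Big)\big(p(t)-m(t)\big),
\end{equation}
which holds whatever the relation between $m$ and $p$. Without delay its right-hand side vanishes. Under \eqref{mix} it is compensated by a second functional, attached to the delay.

Several ingredients are classical. This cost, and its bound by the relative entropy, come from the theory of transport inequalities \cite{Ta,BL,CE}. Other transport distances were used for linear structured equations in \cite{FP}. The function $r-1-\log r$, which we use for the delay, is standard in population dynamics, see \cite{MMW}. Adding functionals whose input--output terms cancel is the method of dissipative systems \cite{Wi}.

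\smallskip
Section~\ref{sec:pre} contains the proof of Theorem~\ref{th:WP} and some elementary estimates. Inequality \eqref{eq:key} is proved in Section~\ref{sec:E}. It is applied without delay in Section~\ref{sec:nodelay} and with delay in Section~\ref{sec:delay}. Proposition~\ref{pr:sharp} is proved in Section~\ref{sec:sharp}.

\section{Existence of solutions and first estimates}\label{sec:pre}

In Sections~\ref{sec:pre}--\ref{sec:delay} we replace $k(x,\mu)$ by $k(x,\lambda\mu)$, so that $\lambda=1$. Integrating \eqref{H2} gives
\begin{equation}\label{eq:ratio}
k(x,\mu')\le\max(\mu'/\mu,\mu/\mu')\,k(x,\mu),\qquad\mu,\mu'>0 .
\end{equation}
In particular $k\le C(1+\mu)$. By \eqref{H1}, we have $k(x,\mu)\ge k(1,\mu)\min(x,1)$, and $k(1,\mu)>0$ for $\mu>0$. Hence, for $\mu,\mu'$ in a compact interval $I\subset(0,\infty)$, there are $k_\pm,C>0$ such that
\begin{equation}\label{eq:kI}
k_-\min(x,1)\le k(x,\mu)\le k_+,\qquad|k(x,\mu)-k(x,\mu')|\le C|\mu-\mu'| .
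\end{equation}

\subsection{Proof of Theorem~\ref{th:WP}}
\step{Step 1. The evolution problem.} For a given bounded $m\ge0$ on $[0,T]$, let $f[m]$ be the solution of the linear renewal equation formed by \eqref{eq:f} and the first relation in \eqref{eq:pm}. This linear evolution preserves positivity and mass, so Duhamel's formula gives
\begin{equation}\label{eq:lin}
\|f[m](t)-f[\tilde m](t)\|_{L^1}\le2\int_0^t\sup_x|k(x,m(s))-k(x,\tilde m(s))|\,ds .
\end{equation}

Assume \eqref{H3}, and choose $0<x_1<x_2$ with $\int_{x_1}^{x_2}f_0\ge1/2$. For any $m$ and $t\le T$, the density $f[m](t)$ has mass at least $e^{-k_1T}/2$ on $[x_1,x_2+T]$. Therefore $P(\mu):=\int k(x,\mu)f[m](t,x)\,dx$ satisfies
$$
p_-\le P\le k_1,\qquad|\mu P'(\mu)|\le\theta P(\mu)\quad\text{for }\mu\le k_1+\sup_{t<0}p,
$$
with $p_->0$ and $\theta<1$ independent of $m$ and $t$. For a measurable $p:[0,T]\to[p_-,k_1]$, extended by the history, set $m=b*p$ and $\Gamma p(t):=\int k(x,m(t))f[m](t,x)\,dx$. Solutions on $[0,T]$ are exactly the fixed points of $\Gamma$. If $d(t):=\operatorname{ess\,sup}_{[0,t]}|\log(p/\tilde p)|$, then $e^{-d}m\le\tilde m\le e^dm$. Using $|\mu\,\partial_\mu k|\le k_1$ in \eqref{eq:lin}, we get
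$$
|\log(\Gamma p/\Gamma\tilde p)|(t)\le\theta\,d(t)+C\int_0^td(s)\,ds .
$$
So $\Gamma$ is a contraction for the complete metric $\sup_te^{-Nt}d(t)$ when $N$ is large.

In case (ii), $b$ has a bounded density and $m(0)>0$ is given by the history. By \eqref{eq:kI} and \eqref{eq:lin}, for small $T$ the map $m\mapsto b*\int k(x,m)f[m]\,dx$ (the flux being extended by the history) is a contraction on $C([0,T];[m(0)/2,2m(0)])$. The solution is global because $-m/\tau_-\le m'\le p/\tau_-\le C(1+m)$.

\step{Step 2. The stationary problem.} Set
$$
\Phi(\mu):=\Big(\int_0^\infty e^{-\int_0^xk(y,\mu)dy}\,dx\Big)^{-1},\qquad F^\mu(x):=\Phi(\mu)\,e^{-\int_0^xk(y,\mu)dy},
$$
so that $\int k(x,\mu)F^\mu\,dx=\Phi(\mu)$. Steady states correspond to positive fixed points of $\Phi$. Under \eqref{H3}, $\Phi$ is continuous with values in a compact subset of $(0,\infty)$, so it has a fixed point.

Let $(F,M)$ be a steady state. From now on we write
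$$
\kk:=k(\cdot,M),\qquad K(x):=\int_0^x\kk,\qquad F=Me^{-K}.
$$
Let $Z(r):=r\int_0^\infty e^{-rK}dx$, so that $Z(1)=1/M$. An integration by parts gives
$$Z'(r)=r\int_0^\infty(x\kk-K)\,e^{-rK}dx\ge0,$$
with strict inequality under \eqref{H4}. For $\mu=rM$, \eqref{eq:ratio} yields
$$
\frac\mu{\Phi(\mu)}\ge\frac{Z(r)}{Z(1)}\quad\text{if }r>1,\qquad\frac\mu{\Phi(\mu)}\le\frac{Z(r)}{Z(1)}\quad\text{if }r<1,
$$
and these inequalities are strict under \eqref{H3}. In both cases $M$ is the only fixed point. \qed

\smallskip
Step 2 also shows that, under \eqref{H4}, for each compact interval $I\subset(0,\infty)$,
\begin{equation}\label{eq:coer}
|\mu-M|\le C\,|\mu-\Phi(\mu)|,\qquad\forall\,\mu\in I .
\end{equation}

\subsection{Confined solutions}
Let $I\subset(0,\infty)$ be a compact interval containing $M$. We say that a solution is \emph{confined in $I$} if $p(t),m(t)\in I$ for a.e.\ $t\ge0$.

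If $\kappa\le k_+$, then $\int_1^\infty f(t)\,dx\ge e^{-k_+}$ for $t\ge1$, by \eqref{eq:char} applied from time $t-1$. Therefore
\begin{equation}\label{eq:plow}
k_-{\bf 1}_{x\ge1}\le\kappa\le k_+\quad\Longrightarrow\quad k_-e^{-k_+}\le p(t)\le k_+\quad\text{for a.e. }t\ge1 .
\end{equation}
Under \eqref{H3}, this applies to every solution. Put $p_*:=k_0e^{-k_1}$. After a shift of the time origin, which only changes $A$ in \eqref{eq:MR}, we may then assume that
\begin{equation}\label{eq:conf}
\begin{aligned}
&\text{the solution is confined in }I_*:=[p_*/2,2k_1],\\
&f(t,\cdot)\ge p_*e^{-2k_1}\text{ a.e. on }[0,2],\text{ for all }t\ge0 .
\end{aligned}
\end{equation}

Below, $C,c,\delta$ are positive constants depending only on $k$, $b$ and $I$, while $A$ may also depend on the solution. For nonnegative functions of time, we write $u\prec w$ when
$$
u(t)\le Ae^{-\delta t}+C\int_0^te^{-\delta(t-s)}w(s)\,ds\qquad\text{for a.e. }t\ge0 .
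$$
By Fubini's theorem, $u\prec w+\tilde w$ and $\tilde w\prec w$ imply $u\prec w$. By the Cauchy--Schwarz inequality, $u\prec w$ implies $u^2\prec w^2$.

\begin{lem}\label{lem:decay}
Let $0\le w\in L^1(\R_+)$ satisfy $\int_t^\infty w\prec w$. Then every $u\prec w$ satisfies $u\le Ae^{-\alpha t}$ a.e., where $\alpha>0$ depends only on the constants $C,\delta$ in these two relations.
\end{lem}

\begin{proof}
Let $W(t):=\int_t^\infty w$ and $G(t):=Ae^{-\delta t}+C\int_0^te^{-\delta(t-s)}w\,ds$, so that $W\le G$. Then
$$(G+CW)'=-\delta G\le-\frac\delta{1+C}\,(G+CW),$$
and $W$ decays exponentially. We conclude with the bound, valid for all $\delta'>0$,
$$\int_0^te^{-\delta'(t-s)}w\,ds\le e^{-\delta't/2}W(0)+W(t/2).$$
\end{proof}

The next lemma is the Doeblin argument of \cite{CY}.

\begin{lem}\label{lem:doeb}
If $\mu\in I$ and $m\in I$ a.e.\ on $[0,t]$, then
$$
\|f(t)-F^\mu\|_{L^1}\le Ce^{-\delta t}\|f_0-F^\mu\|_{L^1}+C\int_0^te^{-\delta(t-s)}|m(s)-\mu|\,ds .
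$$
\end{lem}

\begin{proof}
Consider the Markov semigroup on measures associated with the frozen rate $k(\cdot,\mu)$. As in \eqref{eq:plow}, at time $2$ it sends any probability measure to a measure larger than $k_-e^{-2k_+}{\bf 1}_{[0,1]}dx$. On measures of zero mass, it therefore contracts the total variation by the factor $1-k_-e^{-2k_+}$ in time $2$.

The difference $f-F^\mu$ solves the frozen equation with the source $g-\delta_0\int g$, where $g=(k(\cdot,\mu)-\kappa)f$. This source has zero mass, and its total variation is at most $C|m-\mu|$ by \eqref{eq:kI}. Duhamel's formula gives the result.
\end{proof}

We set once and for all
$$v(t):=(m(t)-M)^2 .$$
For a confined solution we have $|p-M|\le C|m-M|+k_+\|f-F\|_{L^1}$. Lemma~\ref{lem:doeb} with $\mu=M$ thus gives
\begin{equation}\label{eq:prec}
\|f-F\|_{L^1}^2\prec v,\qquad\text{and}\qquad u\prec(p-M)^2+v\ \Longrightarrow\ u\prec v .
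\end{equation}

\section{A transport functional and its dissipation}\label{sec:E}

\subsection{The functional}
For a bounded probability density $f$ with finite first moment, we introduce the tails
$$
U(x):=\int_x^\infty f,\qquad\UU(x):=\int_x^\infty F .
$$
Define $\Psi:[0,1]\to[0,M]$ by $\Psi(\UU(y))=F(y)$ and $\Psi(0)=0$. Then $\Psi'(\UU(y))=\kk(y)$. Since $\kk$ is continuous, bounded and nondecreasing, $\Psi$ is $C^1$ and concave. As $\Psi(1)=M$, we have $\Psi(u)\ge Mu$. We set
\begin{equation}\label{eq:defE}
E[f]:=\int_0^\infty\Big(\Psi(\UU)+\Psi'(\UU)(U-\UU)-\Psi(U)\Big)dx .
\end{equation}
The integrand lies between $0$ and $\|\kk\|_\infty|U-\UU|$, so that
\begin{equation}\label{eq:E0}
0\le E[f]\le\|\kk\|_\infty\int_0^\infty x\,|f-F|\,dx .
\end{equation}

On the interval $[0,\ell):=\{U>0\}$, let $Y:=\UU^{-1}\circ U$. This is the monotone map pushing $f$ forward to $F$. It is locally Lipschitz, and
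\begin{equation}\label{eq:Y}
Y(0)=0,\qquad Y'=\frac f{\Psi(U)},\qquad\Psi'(U)=\kk(Y),\qquad\partial_x\Psi(U)=-\kk(Y)f .
\end{equation}
Integrals involving $Y$ are taken over $[0,\ell)$. Integrating by parts, we find
\begin{equation}\label{eq:ipp}
\int Kf=\int\kk\,U,\qquad\int x\,\kk(Y)f=\int\Psi(U),\qquad\int\kk(Y)f=M .
\end{equation}
By the same identities for $F$, we have $\int(Y\kk(Y)-K(Y))f=\int(y\kk-K)F=\int(\Psi(\UU)-\kk\,\UU)$. Hence
\begin{equation}\label{eq:cost}
E[f]=\int\gamma(x,Y(x))f(x)\,dx,\qquad\gamma(x,y):=K(x)-K(y)-\kk(y)(x-y)\ge0 .
\end{equation}
Along a solution we write $E(t):=E[f(t)]$.

\begin{lem}\label{lem:Eup}
For a confined solution, $E\prec v$.
\end{lem}

\begin{proof}
{\sl Step 1. The transport inequality.} We recall the proof that $E[f]\le\int f\log(f/F)$, see \cite{Ta,BL,CE}. On $\{f>0\}$ we have $\log(f/F)=\log Y'+K(x)-K(Y)$. We use \eqref{eq:cost}, \eqref{eq:ipp} and $\int Y\kk(Y)f=\int y\kk F=1$ to get
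\begin{align*}
\int f\log\frac fF-E[f]&=\int f\log Y'+\int\Psi(U)-1\\
&\ge\int_{\{f>0\}}\Big(\log Y'+\frac1{Y'}-1\Big)f\ \ge0 .
\end{align*}

\step{Step 2. The relative entropy.} It remains to bound $\int h$, where $h:=f\log(f/F)-f+F$. Since $ze^z-e^z+1\le\max(1,e^z)z^2/2$, we have $h\le\frac12\max(f,F)\log^2(f/F)$. For $x<t$, \eqref{eq:char} and \eqref{eq:kI} give $\max(f,F)\le Ce^{-k_-x}$ and
$$
\log^2\frac{f(t,x)}{F(x)}\le C(p(t-x)-M)^2+Cx\int_{t-x}^tv(s)\,ds .
$$
Thus $\int_0^th\,dx\prec(p-M)^2+v$. For $x>t$, we have $f(t,x)\le Ce^{-k_-t}f_0(x-t)$ and $h\le A(1+x)f+F$. Thus $\int_t^\infty h\,dx\le A(1+t)e^{-k_-t}$. We conclude by \eqref{eq:prec}.
\end{proof}

\subsection{The dissipation inequality}
We compare the discharge flux of the neurons older than $x$ with the flux produced at equilibrium by the same fraction of oldest neurons:
$$
J(t,x):=\int_x^\infty\kappa f\,dy,\qquad j:=\frac J{\Psi(U)}\quad\text{on }[0,\ell) .
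$$
Note that $j(t,0)=p(t)/M$, and that $0\le j\le\|\kappa(t)\|_\infty/M$ because $\Psi(U)\ge MU$. For $\varrho\ge1$ we define
$$
\omega(j):=\begin{cases}\varrho&\text{if }j\ge1,\\1/\varrho&\text{if }j<1,\end{cases}\qquad\Theta_\varrho(j):=\frac{(j-1)^2}{2\,\omega(j)} .
$$
The function $\Theta_\varrho$ is $C^1$, and $\Theta_\varrho''\ge1/\varrho$.

\begin{theo}\label{th:diss}
Along any solution, $E$ is locally Lipschitz. For a.e.\ $t$, and for every $\varrho\ge1$ such that $\kk/\varrho\le\kappa(t,\cdot)\le\varrho\,\kk$,
\begin{equation}\label{eq:diss}
E'\le M\,\frac{(\varrho-1)^2}{2\varrho}-M\,\Theta_\varrho\Big(\frac pM\Big)-\DD,
\end{equation}
where, with $\omega=\omega(j(t,x))$,
\begin{equation}\label{eq:D}
\DD:=\int\Big[\kk(Y)\,\frac{(j-\omega)^2}{2\omega}+(j-1)\Big(\kk(x)-\frac{\kappa}\omega\Big)\Big]f\,dx .
\end{equation}
Both terms in the bracket are nonnegative.
\end{theo}

\begin{proof}
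{\sl Step 1. The time derivative.} By \eqref{eq:char}, $U$ is locally Lipschitz in $(t,x)$ and $\partial_tU=f-J$. Since $J\le\|\kappa(t)\|_\infty U$ and the first moment of $f$ is locally bounded, $\partial_tU\in L^\infty_{\rm loc}(\R_+;L^1)$. The integrand in \eqref{eq:defE} is a $C^1$ function of $U$, with the bounded derivative
$$D:=\kk(x)-\Psi'(U)=\kk(x)-\kk(Y).$$
Hence $E$ is locally Lipschitz and $E'=\int D(f-J)\,dx$ for a.e.\ $t$. We fix such a $t$. As $jf=JY'$, we may write
\begin{equation}\label{eq:split}
E'=\int(1-j)Df\,dx-\int JD\,(1-Y')\,dx,
\end{equation}
where both integrals converge absolutely.

\step{Step 2. Use of concavity.} The function $\kk$ is absolutely continuous, and $Y$ is nondecreasing and locally Lipschitz. So $\kk\circ Y$ is locally absolutely continuous, with derivative $\kk'(Y)Y'$ a.e., this product being read as $0$ where $Y'=0$. Concavity of $\kk$ gives $D\le\kk'(Y)(x-Y)$. Therefore
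$$
\frac d{dx}\,\gamma(x,Y(x))=D-\kk'(Y)(x-Y)\,Y'\le D\,(1-Y') .
$$
Since $\gamma(0,Y(0))=0$, we get $\int_0^zD(1-Y')\,dx\ge\gamma(z,Y(z))\ge0$ for all $z<\ell$. By Fubini's theorem,
\begin{equation}\label{eq:conc}
\int JD\,(1-Y')\,dx=\int\kappa(t,z)f(t,z)\int_0^zD\,(1-Y')\,dx\,dz\ge0 .
\end{equation}

\step{Step 3. An identity for the flux.} Write $\Theta=\Theta_\varrho$. The function $\Psi(U)\Theta(j)$ is locally Lipschitz on $[0,\ell)$. It equals $M\Theta(p/M)$ at $x=0$, and it tends to $0$ as $x\to\ell$ because $j$ is bounded. We integrate its derivative, using \eqref{eq:Y} and $\partial_xJ=-\kappa f$, and we obtain
\begin{equation}\label{eq:null}
M\,\Theta\Big(\frac pM\Big)=\int\Big[\kk(Y)\big(\Theta(j)-j\Theta'(j)\big)+\kappa\,\Theta'(j)\Big]f\,dx .
\end{equation}

\step{Step 4. Conclusion.} From \eqref{eq:split}, \eqref{eq:conc} and \eqref{eq:null},
\begin{align*}
E'+M\Theta\Big(\frac pM\Big)\le{}&\int\kk(Y)\big(j-1+\Theta(j)-j\Theta'(j)\big)f\,dx\\
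&-\int\big((j-1)\kk(x)-\kappa\,\Theta'(j)\big)f\,dx .
\end{align*}
Now $\Theta'(j)=(j-1)/\omega$, and
$$
j-1+\Theta(j)-j\Theta'(j)=j-1-\frac{j^2-1}{2\omega}=\frac{(\omega-1)^2}{2\omega}-\frac{(j-\omega)^2}{2\omega} .
$$
For both values of $\omega$ we have $(\omega-1)^2/\omega=(\varrho-1)^2/\varrho$. Since $\int\kk(Y)f=M$, this proves \eqref{eq:diss}. Finally, $\kk-\kappa/\varrho\ge0\ge\kk-\varrho\kappa$, so the second term in \eqref{eq:D} is nonnegative.
\end{proof}

By \eqref{eq:ratio}, whenever $m(t)>0$ we may take
\begin{equation}\label{eq:rho}
\varrho=\max(m/M,M/m).
\end{equation}
This gives a strengthened form of \eqref{eq:key}.

\begin{cor}\label{cor:key}
With the choice \eqref{eq:rho}, for a.e.\ $t$ such that $m(t)>0$,
\begin{equation}\label{eq:pass}
E'\le-\Big(1-\frac Mm\Big)(p-m)-\frac{(p-m)^2}{2M\varrho}-\DD .
\end{equation}
If moreover \eqref{H3} holds, $m(t)\in I$ and $\int_1^2f(t)\,dx\ge\eta_0>0$, then
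\begin{equation}\label{eq:strict}
\DD\ge c\,v,\qquad\text{with }c=c(k,I,\eta_0)>0 .
\end{equation}
\end{cor}

\begin{proof}
Let $r:=m/M$ and $q:=p/M$. Then $\omega(r)=r$, so that $\Theta_\varrho(r)=(\varrho-1)^2/(2\varrho)$ and $\Theta_\varrho'(r)=1-1/r$. Inequality \eqref{eq:pass} follows from \eqref{eq:diss} and
$$\Theta_\varrho(q)\ge\Theta_\varrho(r)+\Theta_\varrho'(r)(q-r)+\frac{(q-r)^2}{2\varrho}.$$

We turn to \eqref{eq:strict}. Let $\epsilon:=1-1/\varrho$, so that $\epsilon^2\ge c\,v$. By \eqref{H3}, there is $\theta\in(0,1)$ such that $\varrho^{-\theta}\kk\le\kappa\le\varrho^\theta\kk$ on $[1,2]$. On this interval we thus have
$$
|\kk-\kappa/\omega|\ge(1-\varrho^{\theta-1})\,\kk\ge(1-\theta)\,\epsilon\,\kk(1).
$$
Since $|\omega-1|\ge\epsilon$, one of $|j-1|$ and $|j-\omega|$ is at least $\epsilon/2$. As $\omega\le C$, the bracket in \eqref{eq:D} is at least $c\,\epsilon^2\min(\kk(1),\kk(Y))$ on $[1,2]$. Finally, $\Psi'$ is nonincreasing and is positive on $(0,1)$, so the substitution $u=U(x)$ gives
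$$
\int_1^2\min(\kk(1),\kk(Y))f\,dx\ge\int_{1-\eta_0}^1\min(\kk(1),\Psi'(u))\,du>0 .
$$
\end{proof}

\section{Case without delay}\label{sec:nodelay}

\begin{proof}[Proof of Theorem~\ref{th:MR} in case (1)]
We may assume \eqref{eq:conf}. Since $p=m$, Corollary~\ref{cor:key} gives $E'\le-c\,v$. Using $E\ge0$ and Lemma~\ref{lem:Eup}, we get
$$
\int_t^\infty v\le C\,E(t)\prec v .
$$
By \eqref{eq:prec}, we may apply Lemma~\ref{lem:decay} with $w=v$ and $u=\|f-F\|_{L^1}^2$. This proves \eqref{eq:MR}.
\end{proof}

\section{Case with delay}\label{sec:delay}

\subsection{A Lyapunov functional for mixtures of exponentials}
Assume \eqref{mix}, with $\tau_+>0$, and set $m_\tau:=b_\tau*p$. Then $m=\int m_\tau\,\pi(d\tau)$, $m_0=p$, and $\tau m_\tau'=p-m_\tau$ for $\tau>0$. With $V(r):=r-1-\log r$, we define
$$
H(t):=M\int\tau\,V\Big(\frac{m_\tau(t)}M\Big)\,\pi(d\tau),\qquad L:=E+H\ge0 .
$$

\begin{lem}\label{lem:L}
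On any time interval where the $m_\tau$ are bounded above and below by positive constants, uniformly in $\tau$,
\begin{equation}\label{eq:L}
L'\le-\DD-\frac{(p-m)^2}{2M\varrho}-\frac{Mp}{m^2}\int\frac{(m_\tau-m)^2}{m_\tau}\,\pi(d\tau),
\end{equation}
with $\varrho$ given by \eqref{eq:rho}. If the solution is confined in $I$ and all the $m_\tau$ take values in $I$, then
\begin{equation}\label{eq:Lup}
\sup_{\tau\in[\tau_-,\tau_+]}\tau\,(m_\tau-M)^2\prec v\qquad\text{and}\qquad L\prec v .
\end{equation}
\end{lem}

\begin{proof}
We compute
\begin{align*}
H'&=\int\Big(1-\frac M{m_\tau}\Big)(p-m_\tau)\,\pi(d\tau)\\
&=\Big(1-\frac Mm\Big)(p-m)-Mp\int\Big(\frac1{m_\tau}-\frac1m\Big)\pi(d\tau).
\end{align*}
Moreover,
$$\frac1{m_\tau}-\frac1m=-\frac{m_\tau-m}{m^2}+\frac{(m_\tau-m)^2}{m^2m_\tau},$$
and the first term on the right has zero mean under $\pi$. Adding \eqref{eq:pass} gives \eqref{eq:L}. Next, by Jensen's inequality,
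$$
\tau\,(m_\tau(t)-M)^2\le\int_0^\infty e^{-y/\tau_+}(p(t-y)-M)^2\,dy\prec(p-M)^2 .
$$
Since $V(\mu/M)\le C(\mu-M)^2$ on $I$, \eqref{eq:Lup} follows from \eqref{eq:prec} and Lemma~\ref{lem:Eup}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:MR} in the case with delay}

\begin{proof}[Case (2)]
After a shift in time, \eqref{eq:conf} holds and all the $m_\tau$ take values in $I_*$, because $\tau\le\tau_+$. By \eqref{eq:L} and \eqref{eq:strict}, $L'\le-c\,v$. Hence $\int_t^\infty v\le CL(t)\prec v$, and we conclude by Lemma~\ref{lem:decay} and \eqref{eq:prec}.
\end{proof}

\begin{proof}[Case (3)]
{\sl Step 1. Confinement.} The history is not zero and $\tau_->0$, so the $m_\tau$ are bounded above and below on bounded time intervals, uniformly in $\tau$. By \eqref{eq:L}, $L$ is nonincreasing. Jensen's inequality then gives
$$M\tau_-\,V(m/M)\le H\le L(0).$$
Thus $m$ stays in a compact subinterval of $(0,\infty)$. By \eqref{eq:kI} and \eqref{eq:plow}, so does $p$ for $t\ge1$. After a shift in time, the solution is confined in some interval $I$ which also contains the values of all the $m_\tau$.

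\step{Step 2. The dissipation controls $v$.} Let
$$
w:=\int(p-m_\tau)^2\,\pi(d\tau)=(p-m)^2+\int(m_\tau-m)^2\,\pi(d\tau).
$$
Then $L'\le-c\,w$ by \eqref{eq:L}, and $|m'|^2\le w/\tau_-^2$. We have $|p-\Phi(m)|\le k_+\|f(t)-F^{m(t)}\|_{L^1}$ and
$$
\int_0^te^{-\delta(t-s)}|m(s)-m(t)|\,ds\le\frac1\delta\int_0^te^{-\delta(t-s)}|m'(s)|\,ds .
$$
So Lemma~\ref{lem:doeb}, applied with $\mu=m(t)$, gives $(p-\Phi(m))^2\prec w$. By \eqref{eq:coer},
$$v\le C\,w+C\,(p-\Phi(m))^2.$$
Consequently $u\prec v$ implies $u\prec w$.

\step{Step 3. Decay.} By \eqref{eq:Lup} and Step 2, $\int_t^\infty w\le CL(t)\prec w$. Lemma~\ref{lem:decay}, together with \eqref{eq:prec} and \eqref{eq:Lup}, shows that $\|f-F\|_{L^1}$ and $\sup_\tau|m_\tau-M|$ decay exponentially. The same is then true of $|p-M|$. At this stage the rate depends on the solution through $I$. But after a further shift in time we may take $I=[M/2,2M]$. Repeating the argument with this interval gives a rate which depends only on $k$ and $b$.
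\end{proof}

\subsection{Proof of Theorem~\ref{th:AD}}
\step{Step 1. A criterion.} Suppose that, a.e.\ on $[0,T)$,
\begin{equation}\label{eq:gain}
E'\le\beta_1v-\beta_2(p-M)^2,\qquad\text{with }\beta_2>\max(\beta_1,0).
\end{equation}
Let $N(t):=\int b(dy)\int_{t-y}^t(p(s)-M)^2ds$. Jensen's inequality gives $N'\le(p-M)^2-v$, so that
\begin{equation}\label{eq:EN}
(E+\beta_2N)'\le-(\beta_2-\beta_1)\,v\quad\text{on }[0,T).
\end{equation}
By \eqref{expmom},
$$N(t)=\int_0^\infty b([s,\infty))\,(p(t-s)-M)^2ds\prec(p-M)^2.$$
If $T=\infty$ and the solution is confined, Lemma~\ref{lem:Eup} and \eqref{eq:prec} give $\int_t^\infty v\prec v$. Then \eqref{eq:MR} follows from Lemma~\ref{lem:decay}.

\step{Step 2. Proof of (ii).} We may assume \eqref{eq:conf}. Write $k^0:=k(\cdot,0)$. Since $k(x,\cdot)$ is nondecreasing and concave, we have $\kappa\ge k^0$ and $|\kappa-\kk|\le(\kk-k^0)|m-M|/M$. We apply Theorem~\ref{th:diss} with $\varrho:=\sup_{x>0}\max(\kappa/\kk,\kk/\kappa)\le R$. For this choice,
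$$
\frac{(\varrho-1)^2}\varrho=\sup_{x>0}\frac{(\kappa-\kk)^2}{\kappa\,\kk}\le\frac v{M^2}\,\sup_{x>0}\frac{(\kk-k^0)^2}{k^0\,\kk}\le\frac{(R-1)^2}R\,\frac v{M^2} .
$$
So \eqref{eq:gain} holds with $T=\infty$, $\beta_2=1/(2MR)$ and $\beta_1=(R-1)^2\beta_2<\beta_2$.

\step{Step 3. Proof of (i).} We may take $\eta$ small and $\varepsilon<\eta$. Let $T>0$ be the supremum of the times up to which $\|f-F\|_{L^1}\le\eta$. Set
$$\PP(\mu):=\int k(x,\mu)F\,dx,\qquad p_-:=\frac{k_0}2\,\UU(1),\qquad I:=[p_-,2k_1].$$
By \eqref{H3}, we have $2p_-\le\PP\le k_1$, and $|\mu\PP'|\le\theta\PP$ on $I$ for some $\theta<1$. Also $\PP(M)=M$.

On $[0,T)$ we have $|p-\PP(m)|\le k_1\eta$. For small $\eta$, it follows that $p\in I$ on $(-\infty,T)$, hence $m\in I$ on $[0,T)$, and then that
$$
|\log(p/M)|\le\theta\,|\log(m/M)|+C\eta\quad\text{on }[0,T).
$$
Let $\sigma$ be the essential supremum of $|\log(p/M)|$ on $(-\infty,T)$, which is finite. Since $m$ is an average of values of $p$, we have $|\log(m/M)|\le\sigma$. Thus $\sigma\le\theta\sigma+C\eta$, and $|m-M|\le C\eta$ on $[0,T)$.

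We now use \eqref{eq:diss} with the choice \eqref{eq:rho}, and \eqref{eq:strict} with $\eta_0=\frac12\int_1^2F$. We obtain
\begin{align*}
E'&\le\frac v{2m}-\frac{(p-M)^2}{2M\varrho}-c\,v\\
&\le\Big(\frac1{2M}-c+C\eta\Big)v-\Big(\frac1{2M}-C\eta\Big)(p-M)^2,
\end{align*}
where $c$ and $C$ do not depend on $\eta$. For small $\eta$ this is \eqref{eq:gain}. From \eqref{eq:EN} and \eqref{eq:E0} we deduce $\int_0^Tv\le C\varepsilon$. Lemma~\ref{lem:doeb} then gives $\|f-F\|_{L^1}\le C\sqrt\varepsilon$ on $[0,T)$. If $C\sqrt\varepsilon\le\eta/2$, the continuity of $f$ in $L^1$ forces $T=\infty$, and Step 1 concludes the proof. \qed

\section{Two instability mechanisms}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
{\sl Step 1. The characteristic equation.} Given $\mu_0>0$, set $\kk:=\varphi(\mu_0)\,a$ and $S:=e^{-K}$. With $M:=1/\int S$ and $\lambda:=\mu_0/M$, the pair $(MS,M)$ is a steady state. Let $\theta:=\mu_0\varphi'(\mu_0)/\varphi(\mu_0)$. The linearized equation for the variations $(g,n)$ of $(f,m)$ is
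$$
\partial_tg+\partial_xg+\kk g=-\theta\,\kk S\,n,\qquad g(t,0)=\int\kk g\,dx+\theta n=\tau n'+n .
$$
For $\Re z>0$, we take $n=e^{zt}$ and
$$
g=e^{z(t-x)}S(x)\Big(1+\tau z-\theta\int_0^x\kk(y)e^{zy}dy\Big).
$$
This pair solves the transport equation, and $g(t,0)=\tau n'+n$. Integrating in $x$, we see that the remaining condition is equivalent to $\int g\,dx=0$. Denoting Laplace transforms by a hat, this reads
\begin{equation}\label{eq:disp}
(1+\tau z)\,\hat S(z)=\theta\,\hat Q(z),\qquad Q(u):=\int_0^\infty\kk(y)S(y+u)\,dy .
\end{equation}

\step{Step 2. Proof of (i).} The functions $S$ and $Q$ are bounded and continuous, with $S(0)=Q(0)=1$. Hence $\hat Q(z)/\hat S(z)\to1$ as $z\to+\infty$. Since $\theta>1$, we can choose $z>0$ with $\theta\hat Q(z)>\hat S(z)$, and then $\tau>0$ such that \eqref{eq:disp} holds.

\step{Step 3. Proof of (ii).} Consider first $\kk=\beta\,{\bf 1}_{x>1}$, with $\beta=3\pi/8$. Then $Q(u)=e^{-\beta u}$ and
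$$
G(z):=\frac{\hat S(z)}{\hat Q(z)}=1+\beta\,\frac{1-e^{-z}}z .
$$
At $z_0=3\pi i/2$ we find $G(z_0)=(3-i)/4$. The real numbers
$$
\tau:=-\frac{\Im G(z)}{\Im(zG(z))},\qquad\theta:=(1+\tau z)\,G(z)
$$
solve \eqref{eq:disp}, and at $z=z_0$ they equal $2/(9\pi)$ and $5/6$.

Now replace $z_0$ by $z_0+\epsilon$, and replace $\kk$ by the continuous function which vanishes on $[0,1-\epsilon]$, equals $\beta$ on $[1,\infty)$ and is affine in between. By dominated convergence, for small $\epsilon>0$ the same formulas give $\tau>0$ and $\theta\in(0,1)$. It remains to take $a:=\kk$, $\mu_0:=1$, and a bounded concave nondecreasing $\varphi\in C^1$ equal to $1-\theta+\theta\mu$ on $[0,2]$.
\end{proof}

\end{document}
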